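\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}_s}
\def\Flat{\mathcal{F}_s}
\def\Cyl{\mathcal{C}_{s,\Omega}}
\def\Sym{\mathcal{S}_{s,\Omega}}
\def\SLA{\mathcal{SLA}}
\def\PP{\mathbf{P}}
\def\II{\mathrm{II}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Small local action for analytic kernels]{Small local action of singular integrals with real analytic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Merch\'an proved that a measure with finite upper $s$-density has small local action with respect to an odd kernel exactly when it is asymptotically close to the class of symmetric measures. They identified this class for three families of kernels. We show that for every real analytic kernel and every $s\in(0,d)$, after averaging over scales, the class can be replaced by an explicit one made of flat measures and cylinders. This determines the analytic kernels and the dimensions for which small local action forces flatness on average. An example shows that the averaging cannot be omitted. For $s\in(d-1,d)$ no averaging is needed, and we find a necessary and sufficient condition on an analytic kernel for small local action to imply zero density. We also extend theorems of Ruiz de Villa--Tolsa and Mattila--Preiss to the Riesz transforms of every odd order.
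\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine, for an arbitrary real analytic kernel, what the local cancellation of a singular integral says about the geometry of the underlying measure.

Throughout, $d\geq2$, $s\in(0,d)$, and $\Omega:\R^d\to\R^m$ is odd, Lipschitz and homogeneous of degree one. We call $\Omega$ \emph{analytic} if it is real analytic on $\R^d\setminus\{0\}$. For a measure $\mu$ we write $\mu_{x,r}(A)=r^{-s}\mu(x+rA)$. The upper and lower limits of $r^{-s}\mu(B(x,r))$ as $r\to0$ are denoted by $\overline D_\mu(x)$ and $\underline D_\mu(x)$. We say that $\mu$ has finite upper density if $\overline D_\mu<\infty$ $\mu$-a.e., and use the terms zero density and positive lower density in the same way.

\begin{definition}[\cite{JM}]
For $\tau\in(0,1)$ put
$$A_\tau(\lambda)=\int\Omega(y)\min\Bigl(1,\frac{(1-|y|)_+}{\tau}\Bigr)\,d\lambda(y).$$
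A measure $\mu$ has \emph{small local action} if, for every $\tau\in(0,1)$,
\begin{equation}\tag{$\SLA$}
\lim_{r\to0}A_\tau(\mu_{x,r})=0\quad\text{for $\mu$-a.e. }x.
\end{equation}
\end{definition}

For measures with finite upper density, $(\SLA)$ follows from the $\mu$-a.e. existence of the principal value
\begin{equation}\label{pv}
\lim_{\eps\to0}\int_{|x-y|>\eps}\frac{\Omega(x-y)}{|x-y|^{s+1}}\,d\mu(y),
\end{equation}
see \cite[Proposition A.1]{JM}.

Following Mattila \cite{M}, let $S(\Omega,\nu)$ be the set of \emph{symmetric points} of $\nu$, namely the points $x$ with $\int_{B(x,r)}\Omega(x-y)\,d\nu(y)=0$ for all $r>0$. Let $\M$ be the set of measures with $\nu(B(x,r))\leq r^s$ for all $x$ and $r$, and put
\begin{align*}
\Sym&=\{\nu\in\M:\supp(\nu)\subset S(\Omega,\nu)\},\\
\Sym^0&=\{\nu\in\Sym:0\in S(\Omega,\nu)\}.
\end{align*}
Fix a smooth radial function $0\leq\varphi\leq1$ that is supported in $B(0,4)$ and equals $1$ on $B(0,3)$. The transportation number of a measure $\lambda$ relative to a class $\mathcal A$ is
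$$\alpha(\lambda,\mathcal A)=\inf_{\nu\in\mathcal A}\sup_f\Bigl|\int f\varphi\,d(\lambda-c\nu)\Bigr|,\qquad c=\frac{\int\varphi\,d\lambda}{\int\varphi\,d\nu}.$$
Here $f$ runs over the $1$-Lipschitz functions supported in $B(0,4)$, and $c=0$ if the denominator vanishes. The main result of Jaye and Merch\'an \cite[Theorem 1.4]{JM} says that, if $\mu$ has finite upper density, then
\begin{equation}\label{JMthm}
(\SLA)\iff\lim_{r\to0}\alpha(\mu_{x,r},\Sym^0)=0\ \text{ for $\mu$-a.e. }x.
\end{equation}

The geometric content of \eqref{JMthm} depends on a description of $\Sym$. This is a nonlinear problem, since the equation is imposed only on the support of the unknown. It is solved in \cite{JM} for the Riesz kernel $\Omega(x)=x$, for the Huovinen kernels $z^k/|z|^{k-1}$ in the plane, and, when $s>d-1$, for certain kernels with non-vanishing Fourier multiplier. Villa \cite{Vil} later described the Ahlfors $1$-regular symmetric measures for planar kernels close to the Riesz kernel. We shall replace $\Sym$ by a class that can be read off from the kernel, for all analytic $\Omega$ and all $s$.

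\begin{definition}
A pair $(V,W)$ of orthogonal linear subspaces of $\R^d$ is \emph{cancelling} if
$$\int_{V\cap B(0,\rho)}\Omega(v+w)\,d\HH^{\dim V}(v)=0\quad\text{for all }w\in W,\ \rho>0.$$
It is \emph{$s$-cancelling} if in addition $\dim V<s<\dim V+\dim W$. The dimension $s$ is \emph{exceptional} for $\Omega$ if an $s$-cancelling pair exists.
\end{definition}

Let $\Flat$ be the set of \emph{flat} measures in $\M$. These are the measures $c\HH^s|_V$, with $c\geq0$ and $V$ an $s$-dimensional subspace, if $s\in\Z$, and only the zero measure if $s\notin\Z$. Let $\Cyl$ consist of $\Flat$ and of the cylinders
$$\HH^{\dim V}|_V\times\sigma\in\M,\qquad (V,W)\text{ $s$-cancelling},\ \sigma\text{ a measure on }W.$$
By Fubini's theorem every point of $V+W$ is a symmetric point of such a cylinder. Hence $\Cyl\subset\Sym^0$.

We say that $F(r)\to0$ \emph{on average} if $\frac1T\int_0^T|F(e^{-t})|\,dt\to0$ as $T\to\infty$. We say that $\mu$ has $(\SLA)$ on average if the limits in $(\SLA)$ hold in this weaker sense. The following is our main result.

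\begin{thm}\label{main}
Let $\Omega$ be analytic, let $s\in(0,d)$, and let $\mu$ have finite upper density. Then $\mu$ has $(\SLA)$ on average if and only if, for $\mu$-a.e. $x$,
$$\alpha(\mu_{x,r},\Cyl)\to0\quad\text{on average}.$$
\end{thm}

No lower density is assumed, and no non-degeneracy of the kernel. The theorem decides exactly when an analytic kernel behaves, on average, like the Riesz kernel.

\begin{cor}\label{dichotomy}
Let $\Omega$ be analytic.
\begin{enumerate}
\item Suppose that $s$ is not exceptional and that $\mu$ has finite upper density. Then $\mu$ has $(\SLA)$ on average if and only if $\alpha(\mu_{x,r},\Flat)\to0$ on average $\mu$-a.e. For $s\notin\Z$ this means that $r^{-s}\mu(B(x,r))\to0$ on average, so in particular $\underline D_\mu=0$ $\mu$-a.e.
\item Suppose that $s$ is exceptional. Then there is a finite measure $\mu\neq0$ such that, at $\mu$-a.e. $x$, we have $0<\underline D_\mu(x)\leq\overline D_\mu(x)<\infty$, the limit \eqref{pv} exists, and $\liminf_{r\to0}\alpha(\mu_{x,r},\Flat)>0$.
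\end{enumerate}
\end{cor}

For instance, $s\in(0,1)$ is exceptional exactly when $\Omega$ has a zero on $\Sp^{d-1}$. If $\Omega(x)=b(x/|x|)\,x$ with $b$ even and positive, then no dimension is exceptional, as one sees by taking the inner product with $w$.

For the Riesz kernel and $s\notin\Z$, the incompatibility of principal values with positive lower density goes back to Vihtil\"a \cite{Vih}. Ruiz de Villa and Tolsa \cite{RVT} strengthened the conclusion to zero density. For general kernels this strengthening is false under $(\SLA)$, so the averaging in Theorem \ref{main} is needed.

\begin{prop}\label{example}
There is an analytic kernel on $\R^5$ for which no $s\in(0,1)$ is exceptional, and yet for each $s\in(0,1)$ some measure $\mu\neq0$ has $(\SLA)$ and $0<\overline D_\mu<\infty$ $\mu$-a.e.
\end{prop}

We can dispense with the averaging in two cases. The first is codimension less than one. For a subspace $L\neq\{0\}$ define the homogeneous polynomials
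$$Q^L_j(\xi)=\int_{L\cap\Sp^{d-1}}\Omega(\omega)(\omega\cdot\xi)^j\,d\HH^{\dim L-1}(\omega),\qquad\xi\in L,\ j\geq0.$$
Write $Q_j=Q_j^{\R^d}$, and let $\Omega|_{\Sp^{d-1}}=\sum_kY_k$ be the expansion in spherical harmonics.

\begin{thm}[Codimension less than one]\label{codim}
Let $\Omega$ be analytic and $s\in(d-1,d)$. Then
$$\Sym=\Sym^0=\{\nu\in\M:Q_j(\partial)\nu=0\text{ for all }j\}.$$
Moreover, the following are equivalent.
\begin{enumerate}
\item A measure with finite upper density has $(\SLA)$ if and only if it has zero density.
\item There is no measure $\mu\neq0$ such that $0<\overline D_\mu<\infty$ and \eqref{pv} exists $\mu$-a.e.
\item The functions $Y_k$ have no common zero on $\Sp^{d-1}$.
\end{enumerate}
\end{thm}

Theorem 1.6 of \cite{JM} gives (1) under two stronger hypotheses. One is that $|x|^k\Omega(x)$ be real analytic on all of $\R^d$ for some $k$, which by homogeneity makes it a polynomial. The other is that the multiplier $\xi\mapsto\int_{\Sp^{d-1}}\Omega(\omega)\operatorname{sgn}(\omega\cdot\xi)\,d\omega$ have no zero. By the Funk--Hecke formula this implies (3). It never holds for a real-valued kernel, since the multiplier is odd and continuous, whereas $\Omega(re^{i\theta})=r(\cos\theta+\sin3\theta)$ satisfies (3).

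The second case is the \emph{Riesz kernel of odd order $k$},
$$\Omega(x)=|x|^{1-k}(P_1(x),\dots,P_m(x)),$$
where the $P_i$ form a basis of the homogeneous harmonic polynomials of degree $k$. For $k=1$ this is the Riesz kernel, and for $d=2$ it is the Huovinen kernel.

\begin{thm}[Higher order Riesz kernels]\label{riesz}
Let $\Omega$ be the Riesz kernel of odd order $k\geq3$ in $\R^d$, and let $\mu$ have finite upper density.
\begin{enumerate}
\item If $s\notin\Z$, then $\mu$ has $(\SLA)$ if and only if it has zero density.
\item If $s\in\Z$ and $\mu$ has positive lower density, then $\mu$ has $(\SLA)$ if and only if it is $s$-rectifiable.
\end{enumerate}
\end{thm}

Part (1) was known for $k=1$ and for $d=2$ \cite{RVT,JM}. Part (2) extends the theorems on principal values of Mattila and Preiss \cite{MP} ($k=1$) and of Huovinen \cite{H} ($d=2$). It contributes to the question, raised in \cite{MP}, of which kernels detect rectifiability. When principal values exist, the lower density hypothesis was removed in those two cases by Tolsa \cite{To} and by Jaye and Merch\'an \cite{JM2}. We do not pursue that here. We also do not know whether Theorems \ref{main} and \ref{codim} hold for kernels that are merely smooth, a setting in which \eqref{JMthm} is available.

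The proof of Theorem \ref{main} has three parts. A unique continuation lemma turns the symmetry condition into a linear system of differential equations. It is in the spirit of Boman's local vanishing theorem \cite{B}, and its first step comes from \cite{JM}. Next, a conservation law shows that recurrent solutions of such a system are cylinders. This law is an elementary form of the transport equation for the defect measures of Tartar and G\'erard \cite{Ta,G}. Translation invariance of blow-ups was used for first order systems by Arroyo-Rabasa \cite{AR}, and the resulting bound on the dimension is of the kind conjectured in \cite{ADHR}. Finally, recurrence comes from the tangent measure distributions of M\"orters and Preiss \cite{MoP}; see also \cite{BF,Ho}.

\section{Preliminaries and Notation}

\subsection{Sets and constants}
\begin{itemize}
\item Balls are open, and $\pi_V$ is the orthogonal projection onto $V$.
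\item A hypersurface of a subspace $L$ is a smooth submanifold of $L$ of dimension $\dim L-1$.
\item Constants $C$, and those implicit in $\lesssim$ and $\approx$, may depend on $d$, $s$, $\Omega$ and on the test functions fixed in a proof.
\end{itemize}

\subsection{Measures and weak convergence}
\begin{itemize}
\item Measures are non-negative, Borel and locally finite, unless they are called vector or matrix measures.
\item Weak convergence is tested against compactly supported continuous functions. In this topology $\M$ is compact and metrizable, and $(\nu,x,r)\mapsto\nu_{x,r}$ is a continuous map into $\M$.
\item A \emph{blow-up} of $\mu$ at $x$ is a weak limit of $\mu_{x,r_j}$ with $r_j\to0$.
\item A measure in $\M$ vanishes on sets of zero $\HH^s$ measure.
\end{itemize}

\subsection{Basic remarks}

\begin{remark}\label{weights}
Given $\nu$ and $\phi\in C_c^\infty(0,\infty)$, put
$$f_\phi(x)=\int\Omega(x-y)\phi(|x-y|)\,d\nu(y).$$
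A point $x$ is symmetric if and only if the image of the vector measure $\Omega(x-y)\,d\nu(y)$ under $y\mapsto|x-y|$ is zero, that is, if and only if $f_\phi(x)=0$ for all $\phi$. Thus $S(\Omega,\nu)$ is closed, and at a symmetric point any integrable radial weight may be used in place of $\phi$.
\end{remark}

\begin{remark}\label{alphas}
The functions $f\varphi$ in the definition of $\alpha$ are bounded by $4$ and form a precompact set in the uniform norm. This gives the following facts.
\begin{enumerate}
\item[(a)] $\alpha(\cdot,\mathcal A)$ is positively homogeneous and vanishes on $\mathcal A$. It is upper semicontinuous, being an infimum of weakly continuous functions. Also $|\alpha(\lambda,\mathcal A)-\alpha(\lambda',\mathcal A)|\leq8|\lambda-\lambda'|(B(0,4))$.
\item[(b)] $\lambda(B(0,1))\leq\alpha(\lambda,\{0\})\leq4\lambda(B(0,4))$.
\item[(c)] If $\lambda_j\to\lambda$ and $\alpha(\lambda_j,\Flat)\to0$, then on $B(0,3)$ the measure $\lambda$ agrees with a multiple of a flat measure.
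\end{enumerate}
\end{remark}

\begin{remark}\label{localize}
Let $\mu$ have finite upper density. Up to a null set, $\R^d$ is a countable union of bounded Borel sets $F$ such that $\mu(B(x,r))\leq kr^s$ for $x\in F$ and $r\leq1/k$, where $k=k(F)$. Each $\mu|_F$ is a multiple of a finite measure in $\M$. At a density point $x\in F$, the total variation of $\mu_{x,r}-(\mu|_F)_{x,r}$ on any fixed ball tends to zero. Statements about the limits of $A_\tau(\mu_{x,r})$ and $\alpha(\mu_{x,r},\mathcal A)$, and about blow-ups, therefore reduce to finite measures in $\M$.
\end{remark}

\begin{lemma}\label{moments}
Let $L\neq\{0\}$ be a subspace of $\R^d$.
\begin{enumerate}
\item[(a)] If $L=V\oplus W$ is an orthogonal splitting, then $(V,W)$ is cancelling if and only if every $Q_j^L$ vanishes on $W$.
\item[(b)] If $\nu\in\M$ is supported in $L$, then $L\subset S(\Omega,\nu)$ if and only if $Q_j^L(\partial)\nu=0$ in $L$ for every $j$.
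\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pair is cancelling exactly when, for every $\phi\in C_c^\infty(0,\infty)$, the function $w\mapsto\int_V\Omega(v+w)\phi(|v+w|)\,dv$ vanishes on $W$. Its Fourier transform at $\xi\in W$ is
$$\sum_{j\geq0}\frac{(-i)^j}{j!}Q^L_j(\xi)\int_0^\infty\phi(r)r^{\dim L+j}\,dr,$$
and the terms have distinct degrees of homogeneity in $\xi$.

(b) Work in $L$, and let $g=\psi*\nu$ with $\psi$ a Gaussian. Then $g$ is real analytic and
$$\int_{L\cap\Sp^{d-1}}\Omega(\omega)g(x-r\omega)\,d\omega=\sum_{j\geq0}\frac{(-r)^j}{j!}Q_j^L(\partial)g(x)$$
for small $r$, the left side being real analytic in $r\in\R$. So the left side vanishes identically if and only if $\psi*Q^L_j(\partial)\nu=0$ for all $j$. By polar coordinates, it vanishes identically if and only if $\psi*f_\phi=0$ for all $\phi$. Now let $\psi$ run through an approximate identity.
\end{proof}

\section{Proof of Theorem \ref{main}}

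We begin with the one step that uses analyticity. The functions $f_\phi$ need not be analytic near the support of $\nu$, whatever weight is chosen, because $\Omega$ is singular at the origin. We avoid the singularity by letting the centre of the sphere move in proportion to its radius.

\begin{lemma}\label{continuation}
Let $\Omega$ be analytic. Suppose that $\nu\in\Sym$ is supported in a subspace $L$ and vanishes on every hypersurface of $L$. Then $L\subset S(\Omega,\nu)$.
\end{lemma}

\begin{proof}
Identify $L$ with $\R^n$. Let $E=\supp(\nu)$, which we may assume to be non-empty, and let $B$ be the unit ball of $\R^n$.

\smallskip
\noindent\textbf{1.} Each $f_\phi$ is smooth and vanishes on $E$. The points where a component $f$ of $f_\phi$ vanishes to finite order lie in the countably many hypersurfaces $\{\partial^\beta f=0,\ \nabla\partial^\beta f\neq0\}$. Hence all derivatives of $f_\phi$ vanish $\nu$-a.e., and therefore everywhere on $E$.

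\smallskip
\noindent\textbf{2.} Fix a point of $E$, and translate it to the origin. For $a\in B$ and $y\neq0$, the equation $|pa-y|=p$ has the unique positive solution
$$p=p(a,y)=\frac{\sqrt{(a\cdot y)^2+(1-|a|^2)|y|^2}-a\cdot y}{1-|a|^2}.$$
The vector $\omega=\omega(a,y)=a-y/p$ has length one. Both $p$ and $\omega$ are real analytic, and they are homogeneous in $y$ of degrees $1$ and $0$. Define
$$g_\phi(a)=\int\frac{\Omega(\omega)}{1-a\cdot\omega}\,p\,\phi(p)\,d\nu(y),\qquad a\in B.$$
For fixed $y$, the map $a\mapsto x=pa$ is a diffeomorphism of $B$ onto $\{x:|x|<|x-y|\}$. Its inverse is $a=x/|x-y|$, and we have $x-y=p\omega$ and $da=p^{-n}(1-a\cdot\omega)\,dx$. Hence, for $\Phi\in C_c(B\times(0,\infty))$,
\begin{equation}\label{change}
\int_Bg_{\Phi(a,\cdot)}(a)\,da=\iint\Omega(x-y)\,\Phi\Bigl(\frac{x}{|x-y|},|x-y|\Bigr)\frac{d\nu(y)\,dx}{|x-y|^n}.
\end{equation}

Let $\phi\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(B)$. Taking $\Phi(a,r)=\chi(a/\eps)\phi(r)$ and $x=\eps z$ gives
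$$\int g_\phi(\eps b)\chi(b)\,db=\int f_{\phi_z}(\eps z)\,dz,\qquad\phi_z(r)=r^{-n}\chi(z/r)\phi(r).$$
The functions $\phi_z$ form a bounded subset of $C_c^\infty(0,\infty)$, and they are zero for large $|z|$. By Step 1 and Taylor's theorem, the right side is $O(\eps^M)$ for every $M$. Since $g_\phi$ is smooth and $\chi$ is arbitrary, all derivatives of $g_\phi$ vanish at $a=0$.

\smallskip
\noindent\textbf{3.} Now take $\phi(r)=r^{it}e^{-(\log r)^2}$ with $t\in\R$, and write $\theta=y/|y|$. Then
$$p\,\phi(p)=e^{(1+it)u-u^2},\qquad u=\log|y|+\log p(a,\theta).$$
The functions $\log p$ and $\Omega(\omega)/(1-a\cdot\omega)$ are real analytic on $B\times\Sp^{n-1}$. By compactness of the sphere, each point of $B$ has a complex neighbourhood to which they extend holomorphically in $a$, with bounds independent of $\theta$. On this neighbourhood the integrand of $g_\phi$ is at most $C_te^{-(\log|y|)^2/2}$, which is $\nu$-integrable. So $g_\phi$ is real analytic on $B$.

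Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$, and put $\phi^R(r)=\phi(r)\zeta(R^{-1}\log r)$. Each $a$-derivative of the integrand of $g_{\phi^R}$ has a majorant of the same form, uniformly in $R\geq1$. Letting $R\to\infty$, we deduce from Step 2 that all derivatives of $g_\phi$ vanish at $0$. Thus $g_\phi\equiv0$ on $B$.

For fixed $a$, this says that the image under $y\mapsto\log p$ of the finite vector measure
$$\frac{\Omega(\omega)}{1-a\cdot\omega}\,p\,e^{-(\log p)^2}\,d\nu(y)$$
has zero Fourier transform. Consequently $g_\phi\equiv0$ for every $\phi\in C_c(0,\infty)$.

\smallskip
\noindent\textbf{4.} Let $\Theta$ be the image of $\Omega(x-y)\,d\nu(y)\,dx$ under $(x,y)\mapsto(x,|x-y|)$, regarded as a vector measure on $\R^n\times(0,\infty)$. By Step 3 and \eqref{change}, $\Theta$ vanishes on the cone $\{r>|x|\}$. The origin was an arbitrary point of $E$, so $\Theta$ vanishes on $\{r>\dist(x,E)\}$. It also vanishes on the remaining set, because for each $x$ the points $y\in E$ with $0<|x-y|\leq\dist(x,E)$ lie on a sphere, which is $\nu$-null. Hence $\Theta=0$, and every $f_\phi$ vanishes identically on $L$.
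\end{proof}

\begin{definition}
A point $x$ is a \emph{return point} of $\nu\in\M$ if, for every neighbourhood $U$ of $\nu_{x,1}$ in $\M$,
$$\liminf_{T\to\infty}\frac1T\bigl|\{t\in(0,T):\nu_{x,e^{-t}}\in U\}\bigr|>0.$$
The measure $\nu$ is \emph{recurrent} if $\nu$-a.e. point is a return point.
\end{definition}

At a return point $x$, the translate $\nu_{x,1}$ is a blow-up of $\nu$. The next lemma shows that a recurrent measure satisfies no homogeneous equations other than those forced by its translation invariance.

\begin{lemma}\label{rigidity}
Let $\nu\in\M$ be non-zero, recurrent, and supported in a subspace $L$. Put $V=\{v\in L:\partial_v\nu=0\}$ and $W=L\cap V^\perp$. If $Q$ is a real homogeneous polynomial on $L$ with $Q(\partial)\nu=0$, then $Q$ vanishes on $W$.
\end{lemma}

\begin{proof}
Identify $L$ with $\R^n$. Derivatives along $V$ annihilate $\nu$, so $Q\circ\pi_W$ satisfies the same hypothesis as $Q$. If the lemma fails, we may therefore choose a non-zero homogeneous $Q$ of least degree with $Q=Q\circ\pi_W$ and $Q(\partial)\nu=0$. Its degree is positive, and $(\nabla Q)(\partial)\nu\neq0$ by minimality. Fix a real $\psi\in C_c^\infty(B(0,1))$ such that $(\nabla Q)(\partial)(\psi*\nu)\not\equiv0$. For $h>0$ put
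\begin{gather*}
u_h(x)=h^{-s}\int\psi\Bigl(\frac{x-y}{h}\Bigr)d\nu(y),\qquad w_h=(\nabla Q)(h\partial)u_h,\\
T_h=h^{s-n}\,w_h\otimes w_h\,dx.
\end{gather*}
The field $w_h$ takes values in $W$. We have $|(h\partial)^\beta u_h(x)|\leq C_\beta h^{-s}\nu(B(x,h))\leq C_\beta$, and so
\begin{equation}\label{dominate}
h^{s-n}\,|(h\partial)^\beta u_h(x)|\,|(h\partial)^\gamma u_h(x)|\leq C_{\beta,\gamma}\,h^{-n}\nu(B(x,h)).
\end{equation}
As $h\to0$, the measures $h^{-n}\nu(B(x,h))\,dx$ converge weakly to a multiple of $\nu$. Thus every weak limit of $T_h$ has the form $M\nu$, where $M$ is a bounded matrix function whose rows lie in $W$.

\smallskip
\noindent\textbf{1.} \emph{Every such limit is divergence free.} Both $u_h$ and the components $w_{h,i}$ are annihilated by $Q(h\partial)$. For $\chi\in C_c^\infty(\R^n)$, integration by parts and the Leibniz formula give
$$0=\int w_{h,i}\,Q(h\partial)(\chi u_h)\,dx=\sum_\beta\frac{h^{|\beta|}}{\beta!}\int w_{h,i}\,\partial^\beta\chi\,(\partial^\beta Q)(h\partial)u_h\,dx.$$
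The term $\beta=0$ vanishes. Multiply by $h^{s-n-1}$. The terms with $|\beta|=1$ become $\sum_j\int\partial_j\chi\,d(T_h)_{ij}$, and the others are $O(h)$ by \eqref{dominate}.

\smallskip
\noindent\textbf{2.} \emph{Some limit is non-zero.} Fix a ball $B$ with $\nu(B)>0$. For $R$ large, the weakly continuous functional
$$J(\lambda)=\int_{B(0,R)}|(\nabla Q)(\partial)(\psi*\lambda)|^2\,dz$$
satisfies $J(\nu_{x,1})>0$ for all $x\in B$. At each return point $x\in B$ we then have $\liminf_{T\to\infty}\frac1T\int_0^TJ(\nu_{x,e^{-t}})\,dt>0$. By Fatou's lemma,
$$\limsup_{h\to0}\int_BJ(\nu_{x,h})\,d\nu(x)>0.$$
Since $u_h(x+hz)=(\psi*\nu_{x,h})(z)$, Fubini's theorem gives, for small $h$,
\begin{align*}
\int_BJ(\nu_{x,h})\,d\nu(x)&=h^{-n}\int_B\int_{B(x,Rh)}|w_h|^2\,dz\,d\nu(x)\\
&\leq R^s\operatorname{tr}T_h(2B).
\end{align*}
This proves the claim.

\smallskip
\noindent\textbf{3.} Taking a row of $M$, we obtain a bounded field $X$ with values in $W$ such that $X\nu\neq0$ and $\operatorname{div}(X\nu)=0$. Choose a return point $x$ that is a Lebesgue point of $X$ with respect to $\nu$ and has $v=X(x)\neq0$. For $\chi\in C_c^\infty(\R^n)$,
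$$\int\partial_v\chi\,d\nu_{x,r}=r^{-s}\int(v-X(y))\cdot\nabla\chi\Bigl(\frac{y-x}{r}\Bigr)d\nu(y)\to0\quad\text{as }r\to0.$$
So $\partial_v$ annihilates every blow-up at $x$, and in particular $\nu_{x,1}$. Hence $v\in V\cap W=\{0\}$, a contradiction.
\end{proof}

\begin{prop}\label{classify}
Let $\Omega$ be analytic. If $\nu\in\Sym$ is recurrent and $0\in\supp(\nu)$, then $\nu\in\Cyl$.
\end{prop}

\begin{proof}
Let $L$ be the linear span of $\supp(\nu)$. Suppose that $\nu(\Sigma)>0$ for a hypersurface $\Sigma$ of $L$, and choose a return point $x\in\Sigma$ that is a density point of $\Sigma$ for $\nu$. All blow-ups at $x$ are supported in $T_x\Sigma$, so $\supp(\nu)\subset x+T_x\Sigma$. This affine hyperplane of $L$ contains $0$, which contradicts the definition of $L$.

Lemmas \ref{continuation} and \ref{moments}(b) now give $Q_j^L(\partial)\nu=0$ for all $j$. With $V$ and $W$ as in Lemma \ref{rigidity}, every $Q_j^L$ vanishes on $W$, so $(V,W)$ is cancelling by Lemma \ref{moments}(a). By the definition of $V$, we have $\nu=\HH^{\dim V}|_V\times\sigma$ for a measure $\sigma$ on $W$.

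The growth bound at large and at small scales gives $\dim V\leq s\leq\dim L$. If both inequalities are strict, we are done. If $s=\dim V$, then $\nu_{x,r}\to\sigma(\{\pi_Wx\})\HH^s|_V$ for every $x\in L$. If $s=\dim L$, then $\nu$ has a bounded density on $L$, and $\nu_{x,r}$ converges to a multiple of $\HH^s|_L$ at each Lebesgue point. In both cases a translate of $\nu$ is flat, by recurrence. Since $0\in\supp(\nu)$, the measure $\nu$ is itself flat.
\end{proof}

Recurrent measures are supplied by the next lemma, which is a special case of the theorem of M\"orters and Preiss \cite{MoP}. We include a short proof.

\begin{lemma}\label{palm}
Let $\mu\in\M$ be finite, and put $\PP_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,e^{-t}}}\,dt$. For $\mu$-a.e. $x$, every weak limit point $\PP$ of $\PP_{x,T}$ as $T\to\infty$ has the following properties.
\begin{enumerate}
\item[(a)] $\PP$ is invariant under $\nu\mapsto\nu_{0,r}$ for all $r>0$.
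\item[(b)] If $\PP(\mathcal N)=0$, then for $\PP$-a.e. $\nu$ we have $\nu_{u,1}\notin\mathcal N$ for $\nu$-a.e. $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(\mu_{x,\rho})_{0,r}=\mu_{x,\rho r}$. Part (b) is the case $G(\nu,u)=\mathbf 1_{\mathcal N}(\nu)$ of the identity
\begin{equation}\label{mecke}
\iint G(\nu,u)\,d\nu(u)\,d\PP(\nu)=\iint G(\nu_{u,1},-u)\,d\nu(u)\,d\PP(\nu).
\end{equation}
Both sides define Radon measures on $\M\times\R^d$. By the Stone--Weierstrass theorem, it suffices to prove \eqref{mecke} for countably many functions of the form $G(\nu,u)=g(u)\prod_{i=1}^k\int f_i\,d\nu$, with $g$ and $f_i$ Lipschitz and compactly supported. For such a $G$ put
\begin{gather*}
K_r(x,y)=G\Bigl(\mu_{x,r},\frac{y-x}r\Bigr)-G\Bigl(\mu_{y,r},\frac{x-y}r\Bigr),\\
X_r(x)=r^{-s}\int K_r(x,y)\,d\mu(y).
\end{gather*}
The kernel $K_r$ is antisymmetric, bounded, $C/r$-Lipschitz, and supported in $\{|x-y|\leq Cr\}$. So $X_r$ is bounded and $C/r$-Lipschitz. For $\rho\leq r$,
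\begin{align*}
\Bigl|\int X_\rho X_r\,d\mu\Bigr|&=\frac1{2\rho^s}\Bigl|\iint K_\rho(x,y)(X_r(x)-X_r(y))\,d\mu(x)\,d\mu(y)\Bigr|\\
&\lesssim\frac\rho r\,\mu(\R^d).
\end{align*}
Hence $Z_T=\frac1T\int_0^TX_{e^{-t}}\,dt$ satisfies $\|Z_T\|_{L^2(\mu)}^2\lesssim\mu(\R^d)/T$. It follows that $Z_{j^2}\to0$ $\mu$-a.e., and then $Z_T\to0$ $\mu$-a.e. because the $X_r$ are uniformly bounded. Finally, $Z_T(x)$ is the difference of the two sides of \eqref{mecke} for $\PP_{x,T}$, and the inner integrals there are continuous in $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $\nu\in\Cyl$ satisfies $A_\tau(\nu)=0$, and the integrand of $A_\tau$ is Lipschitz and vanishes outside $B(0,1)$. So $|A_\tau(\lambda)|\leq C_\tau\,\alpha(\lambda,\Cyl)$, which gives the `if' statement.

For the converse, Remark \ref{localize} lets us assume that $\mu\in\M$ is finite. Fix a point $x$ at which Lemma \ref{palm} holds and $A_{1/j}(\mu_{x,r})\to0$ on average for all $j\geq2$. Let $\PP$ be a limit point of $\PP_{x,T}$.

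We have $\int|A_{1/j}|\,d\PP=0$. By invariance, $\PP$-a.e. $\nu$ satisfies $A_{1/j}(\nu_{0,r})=0$ for all $j$ and all rational $r>0$. Letting $j\to\infty$ and using left continuity in $r$, we get $0\in S(\Omega,\nu)$. By Lemma \ref{palm}(b), $\nu$-a.e. point is symmetric. Since $S(\Omega,\nu)$ is closed, $\nu\in\Sym$ for $\PP$-a.e. $\nu$.

Let $(U_i)$ be a countable base of $\M$. By Birkhoff's theorem, the frequency with which $t\mapsto\nu_{0,e^{-t}}$ visits $U_i$ exists $\PP$-a.e. It equals the conditional expectation of $\mathbf 1_{U_i}$ on the invariant sets, so it is positive a.e. on $U_i$. Thus $0$ is a return point of $\PP$-a.e. $\nu$. In particular, either $\nu=0$ or $0\in\supp(\nu)$. By Lemma \ref{palm}(b), $\PP$-a.e. $\nu$ is recurrent.

Proposition \ref{classify} now shows that $\nu\in\Cyl$ for $\PP$-a.e. $\nu$. The function $\alpha(\cdot,\Cyl)$ is bounded and upper semicontinuous on $\M$. So whenever $\PP_{x,T_j}\to\PP$ with $T_j\to\infty$,
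$$\limsup_{j\to\infty}\frac1{T_j}\int_0^{T_j}\alpha(\mu_{x,e^{-t}},\Cyl)\,dt\leq\int\alpha(\nu,\Cyl)\,d\PP(\nu)=0.$$
Every sequence $T_j\to\infty$ has a subsequence along which $\PP_{x,T_j}$ converges, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If $s$ is not exceptional then $\Cyl=\Flat$, and (1) follows from Theorem \ref{main} and Remark \ref{alphas}(b).

Let $(V,W)$ be $s$-cancelling. In orthonormal coordinates on $W$, let $\sigma$ be the product of $\dim W$ copies of the natural measure on a central Cantor set of dimension $(s-\dim V)/\dim W\in(0,1)$. Then $\nu=\HH^{\dim V}|_V\times\sigma$ is a multiple of a measure in $\Cyl$, and $\nu(B(x,r))\approx r^s$ for $x\in\supp(\nu)$ and $r\leq1$. Let $\mu$ be the restriction of $\nu$ to a ball $B$ that meets its support.

For $x\in B\cap\supp(\nu)$, the truncated integral in \eqref{pv} is independent of $\eps$ once $\eps$ is small, by Remark \ref{weights}. Every blow-up at $x$ contains $0$ in its support. The Cantor set is uniformly porous, so the projection of that support onto $W$ contains no segment. Since $s>\dim V$, no blow-up agrees with a multiple of a flat measure on $B(0,3)$. Now apply Remark \ref{alphas}(c).
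\end{proof}

\section{The class $\Sym$ for particular kernels}

\subsection{Codimension less than one}

By the Funk--Hecke formula, $Q_j=\sum_{k\leq j}c_{j,k}Y_k$ on $\Sp^{d-1}$, with $c_{j,j}\neq0$. So the $Q_j$ and the $Y_k$ have the same common zeros on the sphere.

\begin{lemma}\label{liouville}
Suppose that the $Y_k$ have no common zero. If $\nu\in\M$ and $S(\Omega,\nu)=\R^d$, then $\nu=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{moments}(b), $Q_j\widehat\nu=0$ for all $j$. So the tempered distribution $\widehat\nu$ is supported at the origin, and $\nu$ has a non-negative polynomial density. Since $\nu(B(0,R))\leq R^s$ and $s<d$, this polynomial is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
For $s>d-1$, measures in $\M$ vanish on hypersurfaces of $\R^d$. By Lemma \ref{continuation}, every $\nu\in\Sym$ has $S(\Omega,\nu)=\R^d$. The description of $\Sym$ then follows from Lemma \ref{moments}(b).

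If (3) holds, then $\Sym=\{0\}$ by Lemma \ref{liouville}, and (1) follows from \eqref{JMthm} and Remark \ref{alphas}(b). Next, (1) implies (2) because the existence of principal values implies $(\SLA)$. Finally, suppose that $\xi$ is a common zero of the $Y_k$. Then $(\xi^\perp,\R\xi)$ is $s$-cancelling by Lemma \ref{moments}(a), and Corollary \ref{dichotomy}(2) shows that (2) fails.
\end{proof}

\subsection{The higher order Riesz kernels}

\begin{prop}\label{planes}
Let $\Omega$ be the Riesz kernel of odd order $k\geq3$, and let $\nu\in\Sym$ be non-zero. Then $s\in\Z$, and $\supp(\nu)$ is a union of affine $s$-planes.
\end{prop}

\begin{proof}
Write $E=\supp(\nu)$ and $S=S(\Omega,\nu)$, and let $\mathcal P$ be the space of homogeneous harmonic polynomials of degree $k$. By Remark \ref{weights},
\begin{equation}\label{harm}
\int_{B(x,r)}P(x-y)\,d\nu(y)=0\qquad(x\in S,\ P\in\mathcal P,\ r>0).
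\end{equation}
By uniqueness for the Laplace transform, $S$ is the common zero set of the real analytic functions $x\mapsto\int P(x-y)e^{-t|x-y|^2}\,d\nu(y)$, where $P\in\mathcal P$ and $t>0$.

Let $U$ be a ball that meets $E$. We shall prove that $s\in\Z$ and that some $s$-plane contained in $E$ meets $U$. This suffices, because the union of the $s$-planes contained in $E$ is closed.

\smallskip
\noindent\textbf{1.} Let $n$ be the least integer for which there are a ball $U'\subset U$ and a connected, embedded, $n$-dimensional real analytic submanifold $M$ with $\emptyset\neq E\cap U'\subset M$. Since $\nu$ has no atoms, $n\geq1$.

We claim that a real analytic function $g$ on $M$ that vanishes on $E\cap U'$ is identically zero. If not, choose $x\in E\cap U'$ at which the order of vanishing $q\geq1$ of $g$ is least. In local coordinates, some derivative of $g$ of order $q-1$ vanishes on $E$ near $x$ and has non-zero differential at $x$. Its zero set contradicts the minimality of $n$.

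It follows that $M\subset S$. If $n=d$, then $S=\R^d$ by analyticity. The space $\mathcal P$ is rotation invariant, so its members have no common zero on the sphere, and Lemma \ref{liouville} gives $\nu=0$. Hence $n<d$.

\smallskip
\noindent\textbf{2.} \emph{$M$ lies in an $n$-plane.} Let $\II_x$ be the second fundamental form of $M$. Write points as $z+\zeta$, with $z\in T_xM$ and $\zeta\perp T_xM$. If $e$ is a unit normal and $q$ is a homogeneous polynomial of degree $k-1$ on $T_xM$, then
$$\sum_{j\geq0}\frac{(-1)^j(\zeta\cdot e)^{2j+1}}{(2j+1)!}\Delta^jq(z)\in\mathcal P.$$
Take $q(z)=(\II_x(z,z)\cdot e)|z|^{k-3}$, which is a polynomial because $k\geq3$ is odd, and sum over a local orthonormal normal frame. This defines $P_x\in\mathcal P$, depending smoothly on $x$. For $y\in M$ near $x$ we have $y-x=z+\zeta$ with $\zeta=\frac12\II_x(z,z)+O(|z|^3)$. Hence
$$P_x(y-x)=\tfrac12|\II_x(z,z)|^2|z|^{k-3}+O(|z|^{k+2}),$$
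locally uniformly in $x$.

Let $\chi\in C_c(M\cap U')$ be non-negative and supported where the frame is defined. By \eqref{harm} and Fubini's theorem,
$$\int\Bigl[r^{-n-k-1}\int_{M\cap B(y,r)}\chi(x)P_x(y-x)\,d\HH^n(x)\Bigr]d\nu(y)=0.$$
For small $r$, only points $y$ in a compact subset of $M\cap U'$ contribute. As $r\to0$, the bracket converges boundedly to
$$\tfrac12\chi(y)\int_{T_yM\cap B(0,1)}|\II_y(z,z)|^2|z|^{k-3}\,dz\geq0.$$
So $\II=0$ on $E\cap U'$. By Step 1, the analytic function $|\II|^2$ vanishes on $M$. Thus $M$ is an open subset of an affine $n$-plane $V$, and $V\subset S$ by analyticity.

\smallskip
\noindent\textbf{3.} \emph{$\nu|_V$ has constant density.} Translate so that $0\in V$, and write points as $z+\zeta\in V\oplus V^\perp$. For unit vectors $v\in V$ and $e\perp V$, put
$$P=\sum_{j\geq0}\frac{(-1)^j(\zeta\cdot e)^{2j}}{(2j)!}\Delta^j\bigl[(z\cdot v)|z|^{k-1}\bigr]\in\mathcal P.$$
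For $\chi\in C_c^\infty(V)$, \eqref{harm} gives
$$\int\Bigl[r^{-n-k-1}\int_{V\cap B(y,r)}\chi(x)P(x-y)\,d\HH^n(x)\Bigr]d\nu(y)=0.$$
Since $P$ is odd in $z$, we may replace $\chi(x)$ by $\chi(x)-\chi(\pi_Vy)$. So for $r\leq1$ the bracket is uniformly bounded and supported in a fixed compact set. As $r\to0$, it tends to $0$ for $y\notin V$, and to $c\,\partial_v\chi(y)$ for $y\in V$, where $c>0$. By dominated convergence, $\partial_v(\nu|_V)=0$.

Hence $\nu|_V=c_V\HH^n|_V$, and $c_V>0$ because $\nu(M)>0$. The growth bound at large and at small scales forces $n=s$, and $V\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
If $s\notin\Z$ then $\Sym=\{0\}$ by Proposition \ref{planes}, and (1) follows from \eqref{JMthm}.

Let $s\in\Z$. A rectifiable measure has only multiples of flat measures as blow-ups at almost every point, so it has $(\SLA)$. Conversely, assume $(\SLA)$. The proof of \eqref{JMthm} in \cite{JM} shows that, at $\mu$-a.e. point, every blow-up is a multiple of a measure in $\Sym$. We recall the argument. We may take $\mu\in\M$. Let $x$ be a density point of a set $F$, given by Egoroff's theorem, on which $A_{1/j}(\mu_{y,r})\to0$ uniformly for each $j$. If $\mu_{x,r_i}\to\nu$ and $z\in\supp(\nu)$, then $z=\lim(y_i-x)/r_i$ for some $y_i\in F$. So $A_{1/j}(\nu_{z,\rho})=\lim_iA_{1/j}(\mu_{y_i,\rho r_i})=0$ for all $j$ and $\rho$.

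By positive lower density, the origin lies in the support of each blow-up. By Proposition \ref{planes}, that support contains an $s$-plane through the origin. The same proposition rules out the Cantor cylinders in the proof of Corollary \ref{dichotomy}, so $s$ is not exceptional. Corollary \ref{dichotomy}(1) then gives $\liminf_{r\to0}\alpha(\mu_{x,r},\Flat)=0$ $\mu$-a.e. Rectifiability follows from Proposition \ref{MM} in the appendix.
\end{proof}

\subsection{A kernel with a compact symmetric surface}

\begin{proof}[Proof of Proposition \ref{example}]
Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, with the Hilbert--Schmidt norm. For such a matrix $X$, let $T_X$ be the cubic form $T_X(w)=\det(w,Xw,X^2w)$ on $\R^3$, viewed as the vector of its coefficients. These are cubic in $X$, so
$$\Omega(X)=|X|^{-2}(T_X,\det X)$$
is an analytic kernel. In an orthonormal eigenbasis of $X$ we have $T_X(w)=\pm w_1w_2w_3\prod_{i<j}(\lambda_i-\lambda_j)$. If $T_X=0$ and $X\neq0$, then the eigenvalues are $\lambda,\lambda,-2\lambda$ with $\lambda\neq0$, and $\det X\neq0$. Thus $\Omega$ has no zero on the sphere, and no $s\in(0,1)$ is exceptional.

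Let $\sigma$ be the $O(3)$-invariant probability measure on the Veronese surface $\mathcal V=\{u\otimes u-\frac13I:|u|=1\}$. We claim that every $X=u\otimes u-\frac13I$ is a symmetric point of $\sigma$. For $Y\in\mathcal V$ the matrix $X-Y$ has rank at most two, so $\det(X-Y)=0$. Given $w$, let $g$ be a reflection of $\R^3$ in a plane containing $u$ and $w$. The isometry $Y\mapsto gYg^{-1}$ fixes $X$, preserves $\sigma$, and changes the sign of $T_{X-Y}(w)$. The claim follows.

Fix $s\in(0,1)$ and a sequence $\delta_j\downarrow0$ with $\delta_0$ small. At stage $j$, choose a maximal $\delta_j$-separated set $\{Y_i\}\subset\mathcal V$, and let $p_i\approx\delta_j^2$ be the $\sigma$-measures of the Voronoi cells. Start from a unit mass at the origin. At stage $j$, replace each atom, of mass $\ell^s$ at the point $a$, by atoms of masses $p_i\ell^s$ at the points $a+\ell Y_i$. We call $\ell$ the size of the atom. Its children have sizes $\approx\delta_j^{2/s}\ell$, much less than their mutual distances, which are at least $\delta_j\ell$. Since $|Y_i|=\sqrt{2/3}$, all its descendants lie within $\ell$ of $a$. Let $\mu$ be the limit measure.

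Let $x\in\supp(\mu)$, and let $\ell_j$ be the size of its ancestor of generation $j$. The mass that does not descend from this ancestor is at distance at least $\delta_{j-1}\ell_{j-1}/2$ from $x$, and $\delta_{j-1}\ell_{j-1}/\ell_j\to\infty$. For $\ell_{j+1}\leq r\leq\ell_j$ we get $\mu(B(x,r))\lesssim\ell_j^s(r/\ell_j+\delta_j)^2$, that is,
\begin{equation}\label{twoscales}
r^{-s}\mu(B(x,r))\lesssim(r/\ell_j)^{2-s}+(\ell_{j+1}/r)^s.
\end{equation}
Also $\mu(B(x,3\ell_j))\geq\ell_j^s$. Hence $0<\overline D_\mu(x)<\infty$.

Any sequence $r_i\to0$ has a subsequence of one of two kinds. In the first, the right side of \eqref{twoscales} tends to zero. In the second, $r_i/\ell_{j_i}\to t\in(0,\infty)$ for some $j_i\to\infty$, and $\mu_{x,r_i}\to\sigma_{Y,t}$ for some $Y\in\mathcal V$. In both cases $A_\tau(\mu_{x,r_i})\to0$. So $\mu$ has $(\SLA)$.
\end{proof}

\appendix
\section{From planes in the blow-ups to rectifiability}

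The following is a variant of the Marstrand--Mattila criterion \cite[Chapter 16]{M2}, and the proof follows the same idea. Unions of lines were treated by Huovinen \cite{H}, and David and Semmes \cite{DS} have quantitative results of this type for Ahlfors regular sets.

\begin{prop}\label{MM}
Let $s\in\Z$, and let $\mu$ have finite upper density and positive lower density. Suppose that, at $\mu$-a.e. $x$, the support of every blow-up contains an $s$-plane through the origin, and $\liminf_{r\to0}\alpha(\mu_{x,r},\Flat)=0$. Then $\mu$ is $s$-rectifiable.
\end{prop}

\begin{proof}
Suppose not. Then there are $\delta,r_0>0$ and a compact set $F$ with $\mu(F)>0$ such that $\mu|_F$ vanishes on rectifiable sets and
$$\delta r^s\leq\mu(B(x,r))\leq r^s/\delta\qquad(x\in F,\ r<r_0).$$
The lower bound gives $\HH^s|_F\leq C_\delta\,\mu|_F$, so $F$ is purely unrectifiable and $\HH^s(F)<\infty$. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{M2}, $\HH^s(\pi_VF)=0$ for almost every $s$-dimensional subspace $V$.

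Fix $N$ large in terms of $\delta$, and then $\kappa>0$ small in terms of $\delta$ and $N$. At density points of $F$, the measures $\mu$ and $\mu|_F$ have the same blow-ups. So there are $r_1>0$ and a compact set $F_1\subset F$ of positive measure with the following property. For $x\in F_1$ and $r<r_1$, there is an $s$-plane through $x$ whose points in $B(x,Nr)$ all lie within $r/2$ of $F$.

Take a typical density point of $F_1$, and rescale around it at a small scale where $\alpha(\mu_{x,r},\Flat)$ is small. Put $K=F\cap\overline{B(0,1)}$. By Remark \ref{alphas}(c) and the lower bound on $F$, we may assume that $r_0,r_1>2$, that $0\in F_1$, that $\mu(B(0,2)\setminus F_1)\leq\kappa$, and that for some $V$:
\begin{itemize}
\item $K$ lies within $\kappa$ of $V$, and $V\cap B(0,\frac12)$ lies within $\kappa$ of $K$;
\item $\HH^s(\pi K)=0$, where $\pi=\pi_V$.
\end{itemize}
The last condition is arranged by a small perturbation of $V$.

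Write $Z(z,t)=B(0,2)\cap\pi^{-1}(B(z,t))$. By the weak type inequality for the maximal function on $V$, there is $z\in V\cap B(0,\frac12)\setminus\pi K$ such that, for all $t>0$,
\begin{equation}\label{maximal}
\mu(Z(z,t))\leq C\delta^{-1}t^s,\qquad\mu(Z(z,t)\setminus F_1)\leq C\kappa t^s.
\end{equation}
Let $\rho=\dist(z,\pi K)\in(0,\kappa]$, and choose $x\in K$ with $|\pi x-z|=\rho$. Then $|x|\leq\frac12+2\kappa$. The ball $B(x,\rho)\subset Z(z,2\rho)$ has measure at least $\delta\rho^s$, so by \eqref{maximal} it contains a point $x_1\in F_1$.

Let $x_1+V'$ be the plane associated with $x_1$ and $r=\rho$. Its points in $B(x_1,N\rho)$ lie within $\rho/2$ of $K$, so none of them projects to $z$. Since $|\pi x_1-z|<2\rho$, there must be a unit vector $e\in V'$ with $|\pi e|\leq2/N$. For $0\leq j<N/4$, choose $y_j\in F$ within $\rho/2$ of $x_1+4j\rho e$. The balls $B(y_j,\rho)$ are disjoint and lie in $Z(z,6\rho)$. By \eqref{maximal},
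$$\tfrac N4\,\delta\rho^s\leq C\delta^{-1}(6\rho)^s,$$
which is false for large $N$.
\end{proof}

\end{document}
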